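# Ramsey thresholds in random hypergraphs: the 3-uniform case and finiteness of exceptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We identify a $k$-graph $A$ with its edge set. It has $|A|$ edges, vertex set $V(A)$ and $v(A)$ vertices. Its *shadow* is the graph of pairs covered by its edges. We write $G\to(F)_r$ if every $r$-colouring of $G$ has a monochromatic copy of $F$. For $|F|\ge2$ put
$$m_k(F)=\max\Big\{\frac{|A|-1}{v(A)-k}:A\subseteq F,\ |A|\ge2\Big\}.$$
A *core* of $F$ is an inclusion-minimal $A$ attaining this maximum, that is, a strictly $k$-balanced densest subgraph.

We call $\hat p$ a *semi-sharp threshold* for $(F,r)$ if there are $c,C>0$ such that $H^k(n,p)\to(F)_r$ a.a.s. fails for $p\le c\hat p$ (the 0-statement) and a.a.s. holds for $p\ge C\hat p$ (the 1-statement). The appearance of a fixed subgraph cannot produce such a threshold.

### Previous results

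Rödl and Ruciński [14] showed that $n^{-1/m_2(F)}$ is a semi-sharp threshold for every graph $F$ containing a cycle. Conlon and Gowers [4] and Friedgut, Rödl and Schacht [7] proved the 1-statement at $n^{-1/m_k(F)}$ for every $k$-graph of maximum degree at least 2 and every $r$.

For $k\ge3$ the matching 0-statement was known for:

- cliques, by Nenadov, Person, Škorić and Steger [13];
- some further special classes, by Thomas [16] (see [2, 8]);
- $F$ with $m_k(F)>1$ and a core $F_*$ that has weak chromatic number above $k$ or a subgraph with edge-to-vertex ratio above $\binom{v(F_*)}{k-2}+1$, by Bowtell, Hancock and Hyde [2].

It can also fail. Gugelmann, Nenadov, Person, Škorić, Steger and Thomas [8] constructed, for $k\ge4$ and two colours, a disconnected $F$ with a semi-sharp threshold $n^{-1/\theta}$, where $1<\theta<m_k(F)$ is an asymmetric Ramsey density. They asked whether this phenomenon occurs for $k=3$. The general 0-statement is recorded as open in [10], and Conlon [3, Problem 2.3] asks for the thresholds of all 3-graphs.

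### New results

The *book* $B_t$ consists of $t$ edges sharing $k-1$ vertices. The *grid* $Q$ consists of the rows and columns of a $k\times k$ array. Let $F_{k,t}$ be obtained by identifying a vertex of $B_t$ with a vertex of $Q$. It is connected, and $m_k(F_{k,t})=1$.

**Theorem 1.** Let $k\ge3$ and $t,r\ge2$. Put $\gamma=k(k-1)/(2k-1)$ and $q=(r-1)(t-1)+1$. Then
$$n^{-1-(\gamma-1)/q}$$
is a semi-sharp threshold for $(F_{k,t},r)$.

This threshold is $n^{-1/\theta}$, where $\theta=q/(q-1+\gamma)<1$ is the asymmetric density $m_k(B_q,Q)$ of [8]. So the phenomenon of [8] occurs for $k=3$, for connected hypergraphs and for every number of colours. For example, the eight-edge 3-graph $F_{3,2}$ has semi-sharp threshold $n^{-1-1/(5r)}$ for every $r\ge2$.

Our main theorem limits where exceptions can occur.

**Theorem 2.** Let $r\ge2$, and let $F$ be a $k$-graph having a core $F_*$ with at least three edges. Then $n^{-1/m_k(F)}$ is a semi-sharp threshold for $(F,r)$ in each of the following cases:

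- (a) $k=3$;
- (b) $r>k$;
- (c) $m_k(F)>1$ and $v(F_*)\ge rk/(r-1)$;
- (d) $|F_*|>k!(8k^2)^k$.

By (d), for each $k$ only finitely many strictly $k$-balanced $k$-graphs are exceptional. Part (a) is false for $k=4$ [8]. Part (b) is sharp up to a factor of two. Indeed, if $F$ has three edges on $k+1$ vertices, then $m_k(F)=2$, whereas $K^{(k)}_{k+1}$ appears for $p\gg 1/n$ and satisfies $K^{(k)}_{k+1}\to(F)_r$ for $r\le k/2$.

A two-edge core of a 3-graph has density $1$, $1/2$ or $1/3$. Hence:

**Corollary 3.** Let $F$ be a 3-graph with $m_3(F)>1/2$. If $m_3(F)\ne1$, or if $F$ is linear, then $n^{-1/m_3(F)}$ is a semi-sharp threshold for $(F,r)$ for all $r\ge2$.

In particular the theorem of [8] does not extend to $k=3$ with $\theta>1$, so the inequality $\theta<1$ in Theorem 1 is forced there.

The 3-graphs with $m_3(F)\le1/2$ are the acyclic ones, and their thresholds in the ordinary sense are elementary. For $p\ll n^{-2}$ the random 3-graph is a.a.s. acyclic. Colouring edges by the parity of their distance from a root then leaves only monochromatic stars, so the threshold is $n^{-2}$ unless $F$ is a star forest. For a star forest of maximum degree $\Delta$, greedy colouring and the pigeonhole principle show that it is the appearance threshold of the star with $r(\Delta-1)+1$ edges.

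Conlon's problem is therefore settled except when $m_3(F)=1$ and every core of $F$ is $B_2$. We do not settle that class, which contains the examples of Theorem 1.

The main tool is Theorem 7: every minimal $r$-Ramsey hypergraph contains $r$ edge-disjoint weakly saturated subgraphs.

## 2. Reduction to a deterministic problem

This section is a short version of the grow-sequence method of [12, 13]. For a fixed rational $\alpha>0$ put
$$\phi(A)=v(A)-\alpha|A|.$$
The function $v$ is submodular, and hence so is $\phi$.

Fix $\ell$. A *chain* is a sequence $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m$, with increments $\Delta_i=A_i\setminus A_{i-1}$, satisfying the following conditions.

- $|\Delta_i|\le\ell$ for all $i$.
- $\phi(A_i)\le\phi(A_{i-1})$ for $i\ge2$. Step $i$ is *neutral* if equality holds.
- If steps $i-1$ and $i$ are both neutral, then $V(\Delta_i)\cap V(A_{i-1})\subseteq V(\Delta_{i-1})$.

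**Lemma 4.** There is $c>0$ such that, for $p\le cn^{-\alpha}$, a.a.s. every chain in $H^k(n,p)$ has $\phi(A_m)\ge0$.

*Proof.* The values of $\phi$ lie in $\eta\mathbb Z$ for some $\eta>0$. Let $M=\lceil(k\ell+1)\log_2n\rceil$. Truncate a violating chain when $\phi$ first becomes negative or at length $M$, whichever comes first. Since $\phi(A_1)\le k\ell$, the truncated chain has $O(1)$ non-neutral steps.

Label vertices in order of appearance. A neutral step following a neutral step has at most $K=K(k,\ell)$ possible forms. The remaining $O(1)$ steps have $M^{O(1)}$ possible positions and forms. So there are at most $K^mM^{O(1)}$ types of truncated chain of length $m$.

For $c\le1$, each type has at most $c^mn^{\phi(A_m)}$ expected embeddings. With $c=1/(2K)$ the total is at most $M^{O(1)}(n^{-\eta}+2^{-M}n^{k\ell})=o(1)$. ∎

For Theorem 2 only the 0-statement is needed, and we may replace $F$ by $F_*$. So until the end of Section 5, $F$ is strictly $k$-balanced and
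$$N=|F|-1\ge2,\qquad\alpha=\frac{v(F)-k}{N},\qquad\phi_0=k-\alpha.$$
Strict balancedness says that
$$\phi(A)\ge\phi_0\quad\text{for }\emptyset\ne A\subseteq F,\quad\text{with equality iff }|A|=1\text{ or }A=F.\tag{1}$$
In particular $|e\setminus f|>\alpha$ for distinct $e,f\in F$.

A *copy* means a copy of $F$. It *crosses* $A$ if it has edges both in and outside $A$. A colouring is *good* if it has no monochromatic copy. If $G$ is edge-minimal with $G\to(F)_r$, then:

- **(M1)** Every edge $e$ is the only common edge of some two copies. To see this, try to extend a good colouring of $G-e$ with each of two colours.
- **(M2)** Every nonempty proper subset of $G$ is crossed by a copy. Otherwise we could colour it and its complement separately.

**Lemma 5.** If a copy $F'$ crosses $A$, then $\phi(A\cup F')\le\phi(A)$. If equality holds, then $F'\cap A=\{e\}$ and $V(F')\cap V(A)=e$ for some edge $e$, and every copy in $A\cup F'$ that meets $F'-e$ contains $F'-e$.

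*Proof.* Everything except the last assertion follows from (1) and submodularity. Let $F''\subseteq A\cup F'$ be a copy with $Y=F''\cap(F'-e)\ne\emptyset$. Then $F''\cap A\neq\emptyset$, and
$$\phi_0=\phi(F'')\ge\phi(F''\cap A)+\phi(Y+e)-\phi_0\ge\phi(Y+e).$$
By (1), $Y+e=F'$. ∎

An *$r$-obstruction* is an edge-minimal $G\to(F)_r$ that has $\phi(G)\ge0$. By (M2) and Lemma 5, every $A\subseteq G$ then has $\phi(A)\ge0$. Trivially $|G|\ge rN+1$.

**Proposition 6.** If there is no $r$-obstruction, the 0-statement at $n^{-\alpha}$ holds for $r$ or more colours.

*Proof.* Let $G\subseteq H^k(n,p)$ be edge-minimal with $G\to(F)_r$. Build $G$ from one copy by adding crossing copies. After a neutral step, pick a newly added edge. By Lemma 5, (M1) and $N\ge2$, it lies in a crossing copy, which we add next. The resulting sequence is a chain. So by Lemma 4, a.a.s. every such $G$ is an $r$-obstruction. ∎

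**The extremal colouring.** Suppose $G\to(F)_2$. Among red/blue colourings with no blue copy, choose one with the fewest red copies, and subject to that with the most red edges. Let $R$ and $B$ be the red and blue classes, and let $F_0$ be a red copy. Recolouring a single edge shows:

- each $e\in F_0$ lies in a copy $F_e$ whose *petal* $P_e=F_e-e$ is blue;
- each $g\in B$ lies in a copy $R_g$ such that $R_g-g$ is red.

## 3. Disjoint generating sets

Let $\mathcal F$ be a family of nonempty subsets of a finite set $E$. A subset of $E$ is *$r$-colourable* if it has a *proper* $r$-colouring, one with no monochromatic member of $\mathcal F$. A set $I\subseteq S$ *generates* $S$ if $S\setminus I$ can be ordered so that each element lies in a member of $\mathcal F$ whose other elements are in $I$ or are earlier.

**Theorem 7.** Suppose $E$ is not $r$-colourable but all its proper subsets are. Then $E$ has $r$ pairwise disjoint generating sets whose union is not $E$.

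The lexicographic argument below is modelled on Haxell's method [9].

*Proof.* Call $S$ *rich* if it has $r$ disjoint generating sets whose union is not $S$. We first show that, for any family, a set that is not $r$-colourable contains a rich set. Passing to a minimal such set $E'$, fix $x_0\in E'$, so that $E'-x_0$ is $r$-colourable.

Given a proper colouring $C_1,\dots,C_r$ of $E'-x_0$, consider sequences of distinct pairs $(x_1,c_1),\dots,(x_m,c_m)$ in $E'\times[r]$. Define
$$\mathcal W_j=\big\{W\in\mathcal F:\ x_j\in W\subseteq C_{c_j}\cup\{x_i:i\le j,\ c_i=c_j\}\big\}.$$
Let $S_j$ consist of $x_0$ and all elements of members of $\mathcal W_1,\dots,\mathcal W_j$. Call the sequence *admissible* if $x_j\in S_{j-1}\setminus C_{c_j}$ for all $j$. Choose the colouring and an admissible sequence to minimise
$$(|\mathcal W_1|,\dots,|\mathcal W_m|,\infty)$$
lexicographically. The sequence cannot be extended, so it contains every pair $(x,c)$ with $x\in S_m\setminus C_c$.

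Suppose that $\mathcal W_j=\emptyset$. Then $C_{c_j}+x_j$ contains no member of $\mathcal F$. Hence $x_j\ne x_0$, and moving $x_j$ to class $c_j$ gives another proper colouring. Let $l<j$ be least with $x_j\in S_l$. Then $x_j\notin\{x_1,\dots,x_l\}$, and the old colour of $x_j$ is $c_l\ne c_j$.

After the move, none of $\mathcal W_1,\dots,\mathcal W_l$ gains a member, because a new member would have belonged to the old $\mathcal W_j$. The families $\mathcal W_1,\dots,\mathcal W_{l-1}$ lose no member, while $\mathcal W_l$ loses at least one. So the first $l$ pairs remain admissible and give a smaller vector, a contradiction.

Thus every $\mathcal W_j$ is nonempty, and each $C_c\cap S_m$ generates $S_m$. None of these sets contains $x_0$, so $S_m$ is rich.

Now let $S$ be a maximal rich subset of $E$. If $S\ne E$, then $S$ is $r$-colourable. Hence $E\setminus S$ is not $r$-colourable for the family $\{W\setminus S:W\in\mathcal F,\ W\not\subseteq S\}$, and it contains a set $S'$ that is rich for this family. Taking unions of generating sets shows that $S\cup S'$ is rich, a contradiction. ∎

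**Corollary 8.** Let $\psi(A)=x\,v(A)-y|A|+z$ with $x\ge0$. Suppose that $\psi(F)\le-1$ and that $\psi(A)\ge0$ for all nonempty $A\subsetneq F$. If $G$ is edge-minimal with $G\to(F)_r$, then
$$|G|\ge1+r\big(|G|+\psi(G)\big).$$

*Proof.* Apply Theorem 7 to the family of copies. It suffices to show that $\psi(G)\le-|G\setminus I|$ for every generating set $I$. We use a merging count of the kind used in graph bootstrap percolation [1].

Maintain a collection of disjoint edge sets, initially empty. Given a copy $F'$ contained in none of them, replace the members $K_1,\dots,K_j$ that meet $F'$ by their union with $F'$. By submodularity,
$$\psi(F'\cup K_1\cup\dots\cup K_j)\le\psi(F')+\sum_i\big(\psi(K_i)-\psi(K_i\cap F')\big)\le-1+\sum_i\psi(K_i).$$
So the sum of $\psi$ over the collection drops by at least one.

Do this first for the $|G\setminus I|$ copies witnessing that $I$ generates $G$. Each has an edge lying in no earlier one. Then continue with other copies for as long as possible. By (M2) the final collection is $\{G\}$. ∎

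## 4. Proof of Theorem 2(b)–(d)

Let $G$ be an $r$-obstruction.

**Part (b).** Take $\psi(A)=(N-1)(\phi(A)-\phi_0)-(|A|-1)/N$. It satisfies the hypotheses of Corollary 8, since (1) gives $\phi(A)-\phi_0\ge1/N$ for $A\subseteq F$ with $2\le|A|\le N$. As $\phi(G)\ge0$, we obtain
$$(|G|-1)\Big(r-1-\frac rN\Big)+r\le r(N-1)\phi_0.\tag{2}$$
Here $r-1-r/N\ge0$ and $|G|-1\ge rN$. Substituting gives $r-1\le\phi_0<k$, which proves (b).

**Part (c).** Suppose, more generally, that $\alpha$ is not an integer. Write $\alpha=b+1/D$ with $b=\lfloor\alpha\rfloor$ and $D>1$. Put
$$\rho(A)=v(A)-b|A|,\qquad a=\lceil D\rceil-1,\qquad s=\rho(F)-(k-b)=N/D.$$
Then $s$ is a positive integer, $a<D\le2a$, and $|A|\le D\rho(A)$ for all $A\subseteq G$.

For nonempty $A\subsetneq F$, (1) gives $a(\rho(F)-\rho(A))\le(a/D)|F\setminus A|<|F\setminus A|$. By integrality, Corollary 8 applies to $\psi(A)=a(\rho(A)-\rho(F))+N-|A|$. It yields
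$$D\rho(G)\ge|G|\ge1+rN+ra\big(\rho(G)-\rho(F)\big).\tag{3}$$
It follows that $D\rho(F)>rN$. If $\rho(G)\ge\rho(F)$, this comes from (3) and $D\le ra$. Otherwise it comes from $D\rho(G)\ge|G|>rN$. Equivalently,
$$(r-1)s<k-b.\tag{4}$$
When $m_k(F)>1$ we have $b=0$ and $s=v(F)-k$, which proves (c).

**Part (d).** We may take $r=2$. Suppose $|F|>k!(8k^2)^k$. Then (2) gives $|G|\le4kN$. By (4), the fractional part of $\alpha$ is less than $k/N\le1/2$.

Take the extremal colouring. By the Erdős–Rado lemma [6], $F_0$ contains a sunflower $Z$ with more than $8k^2$ edges. Each of its edges has $w$ vertices outside the kernel, where $w>\alpha$ and hence $w-\alpha\ge1/2$.

Join $e,f\in Z$ if $F_e$ and $F_f$ share an edge. For a component $Z'$ put $U=\bigcup_{e\in Z'}F_e$. These unions are edge-disjoint, so there are fewer than $4k$ components.

Lemma 5 gives $\phi(U)\le\phi_0$, and $U\cap F_0=Z'$. Therefore
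$$0\le\phi(U\cup F_0)\le2\phi_0-\phi(Z')=\phi_0-(|Z'|-1)(w-\alpha).$$
Thus $|Z'|\le2k$ and $|Z|<8k^2$, a contradiction. ∎

## 5. Proof of Theorem 2(a)

Let $k=3$ and suppose that $G$ is a 2-obstruction. We have $\alpha<2$. Otherwise $|e\setminus f|>\alpha$ would force $F$ to be a matching, which is not strictly balanced.

### 5.1 The case $\alpha=1$

Here $F$ is linear, so $N+3=v(F)\ge6$. By (1), $v(A)-3\ge|A|$ for $A\subseteq F$ with $2\le|A|\le N$. So Corollary 8 applies to $\psi(A)=(1-1/N)(v(A)-3)-|A|+1$. It gives
$$|G|\ge3+\tfrac43(v(G)-3)>v(G),$$
contradicting $\phi(G)\ge0$.

### 5.2 The case $\alpha<1$

Here $D=m_3(F)$ and $|G|\le Dv(G)$. By (4), $v(F)\le5$.

We use the *design colouring* of the triples of $\mathbb Z_5\cup\{\infty\}$. The red triples are $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$, and the others are blue. Every 4-set has two triples of each colour, and on every 5-set each colour class is a tight 5-cycle.

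If $v(F)=5$, then $N=2D$ and (3) becomes $(2a-D)(v(G)-5)\le D-1$. For $D\in\{3/2,5/2,7/2,4,9/2\}$ this forces $v(G)\le6$. The design colouring is then good unless $F$ is a tight 5-cycle minus an edge. So four cases remain.

**(i) $F$ is a tight 5-cycle minus an edge.** Here $v(G)\le6$ and $|G|\le9$. A vertex $x$ of maximum degree lies in at least half the edges, so $|G-x|\le4$. Colour the edges at $x$ red and the others blue. There is no red copy, so $G-x\cong F$. The link $L$ of $x$ is a graph with at most five edges on the five vertices of $G-x$.

Swap the colours of an edge $f\in G-x$ and an edge at $x$. The four blue edges do not form a copy, because $x$ has blue degree one. A red copy must have the form $\{abd,xab,xbc,xcd\}$ with $f=abd$ and $c\notin f$. So it suffices to choose $f$ and delete one edge of $L$ so that either $f$ contains no edge of $L$, or no vertex outside $f$ has two $L$-neighbours in $f$.

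Take any $f$. We succeed if it contains at most one edge of $L$. Otherwise at most three edges of $L$ leave $f$, and we succeed unless one outside vertex has three neighbours in $f$. In that case the fifth vertex is isolated in $L$, and we choose $f$ through it instead.

**(ii) $D=3$.** Then $F=K_4^{(3)}$, or $F$ has five vertices, seven edges and no $K_4^{(3)}$. In the latter case every link has at least four edges on four vertices. So in both cases every link of $F$ contains $C_3$ or $C_4$.

Some vertex $x$ of $G$ has a link with at most nine edges. By Nash-Williams [11], a graph is a union of two forests unless some subgraph on $m$ vertices has more than $2m-2$ edges. So this link is a union of two forests or a subgraph of $K_5$, which is a union of two 5-cycles. The resulting colouring of the link extends any good colouring of $G-x$.

**(iii) $D=2$ and $v(F)=5$.** Every 4-set spans at most two edges, so $F$ is the tight 5-cycle. All its links are three-edge paths. Some link $L$ in $G$ has at most six edges, and as in (ii) it suffices to colour $L$ with no monochromatic three-edge path.

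If $L$ has maximum degree at most two, alternate the colours along its components. Otherwise colour the edges at a vertex $u$ of degree at least three red and the others blue. This works unless $\deg u=3$ and the blue edges form a path $abcd$. If $ub,uc\in L$, colour just the triangle $ubc$ red. Otherwise we may assume $uc\notin L$. Then colour $ab$, $bc$ and (if present) $ud$ blue, and the rest red.

**(iv) $F=K_4^-$**, three triples on four vertices. Every pair of vertices of $F$ lies in an edge. So it suffices to show that the shadow of $G$ is 6-colourable and then pull back the design colouring. We may assume $v(G)\ge7$.

Say that a graph has *cost* at most $j$ if it arises from a 3-degenerate graph by adding single edges, at cost 1 each, and stars, at cost 2 each, with total cost at most $j$. A graph of cost at most $2j$ is $(4+j)$-colourable. Indeed, pairing up the single edges gives at most $j$ stars and matchings. Each star is handled by a new colour for its centre, and each matching raises the degeneracy by at most one.

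Build $G$ from a copy by adding crossing copies, and let $z$ be the last vertex to appear. Stop just before $z$ appears, and add crossing copies avoiding $z$ for as long as possible. Call the result $A$. Each step is of one of three kinds:

- it adds two triples and a new vertex with three shadow neighbours;
- it adds one triple, no vertex and at most one shadow pair;
- it adds two triples, no vertex and at most a star of shadow pairs.

So the shadow of $A$ has cost at most $\varepsilon=|A|-2v(A)+5\ge0$. Let $L$ be the link of $z$ and $d=|L|$. From $|G|\le2v(G)$ we get
$$\varepsilon+|(G-z)\setminus A|\le7-d.\tag{5}$$

We claim that $A=G-z$. First let $d\ge5$. Two copies on the same 4-set share two edges, so by (M1) each edge of $G-z$ lies in a copy avoiding $z$. One edge outside $A$ would therefore give three, contradicting (5).

Now let $d\le4$. Call a pair $ab,ac\in L$ *closed* if $abc\in G$. Suppose $L$ can be coloured with at most two edges of each colour and at most one monochromatic closed pair. Then this colouring or its reverse extends a good colouring of $G-z$. Hence $d=4$ and all six pairs are closed, so $L=K_{1,4}$. The six closing triples are connected by copies avoiding $z$, and one of them is in $A$, so all are. No copy crosses the union of $A$ and the edges at $z$, so the claim follows from (M2).

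Let $u$ be the number of edges of $L$ outside the shadow of $A$. By (M1), each of them lies in two triangles of $L$. The shadow of $G$ with $z$ deleted has cost at most $7-d+u$. If $u\le d-5$, it is 5-colourable and we are done. Otherwise one of the following holds.

- $d=4$. Then $L=K_{1,4}$ and $u=0$.
- $d=5$ and $u\ge1$. Then $L$ is $K_4$ minus an edge, and $u=1$.
- $d=6$ and $u\ge2$. Then $L=K_4$. The copy that introduced $z$ gives a triple of $A$ inside $V(L)$, so $u\le3$.
- $d=7$ and $u\ge3$. Then $L$ is $K_4$ plus an edge. That edge lies in no triangle, so by (M1) it lies in two closed pairs. Thus it meets the $K_4$, and $u\le4$.

In each case the cost is at most 4 and $z$ has at most five shadow neighbours. So the shadow of $G$ is 6-colourable.

### 5.3 The case $1<\alpha<2$, $N\ge3$

For $1<\alpha<2$, $F$ is linear and (4) gives $s=1$. Thus $D=N$, $\rho(A)=v(A)-|A|$ and $\rho(F)=3$. Every $A\subseteq G$ satisfies $|A|\le N\rho(A)$.

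By (1), every subgraph of $F$ with at least two edges has $\rho\ge3$. Consequently each edge of $F$ has at most one vertex of degree one, and submodularity gives:

**(R)** Adding to $A$ a copy that shares one edge with $A$ raises $\rho$ by at most one. Adding a copy that shares at least two edges does not raise $\rho$.

By (3), $(N-2)(\rho(G)-3)\le N-1$. Since $|G|>2N$, either $\rho(G)\in\{3,4\}$, or $\rho(G)=5$ and $N=3$.

Take the extremal colouring. Suppose $|P_e\cap P_f|\ge2$ for distinct $e,f\in F_0$, and put $X=F_e\cup F_f$. Then $\rho(X)\le3$ and $|X\cup F_0|>2N$, so
$$3\le\rho(X\cup F_0)\le8-|V(X)\cap V(F_0)|.$$
Since $|e\cup f|\ge5$, we conclude that
$$e\cap f\ne\emptyset,\qquad V(X)\cap V(F_0)=e\cup f,\qquad\rho(X\cup F_0)=3.\tag{6}$$

**Subcase $\rho(G)=3$.** Here $|G|\le3N$, so $|B|\le2N-1$.

Suppose first that $|B|\le2N-2$. Then (6) holds for all pairs, so $F_0$ is intersecting. Some vertex $z$ has degree at least three in $F_0$, since otherwise four edges would have $\rho=2$. Some edge avoids $z$, since $\rho(F_0)=3$. Hence $z$ lies in exactly three edges $e_1,e_2,e_3$, these cover $V(F_0)$, and $N=3$.

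By (6), $V(F_{e_i})\cap V(F_0)=e_i$. Each $P_{e_i}$ has an edge meeting $e_i-z$, and this edge lies in neither of the other two petals. Together with two edges of $P_{e_1}\cap P_{e_2}$ this gives $|B|\ge5$, a contradiction.

So $|B|=2N-1$ and $R=F_0$. The copy $R_g$ shows that each blue edge $g$ has at least two vertices in $V(F_0)$. Since $\rho(G)=\rho(F_0)$, each blue edge has its own vertex of degree one outside $V(F_0)$.

Apart from these vertices and $e$, the copy $F_e$ has exactly one vertex $z_e$. By linearity the edges of $P_e$ join $z_e$ to distinct vertices of $e$, so $N=3$. If $P_e$ and $P_f$ shared two edges, we would have $|e\cap f|\ge2$. So three petals contain at least six edges, contradicting $|B|=5$.

**Subcase $\rho(G)\ge4$.**

*Claim. If $\emptyset\ne S\subseteq G$ and $\rho(S)<\rho(G)$, then $|G\setminus S|\ge2N$.*

We may take $S$ maximal. Let $T=G\setminus S$, and for $A\subseteq T$ put $w(A)=|V(A)\setminus V(S)|$. By maximality, $w(A)\ge|A|+1$ for nonempty $A$. By (R), every copy meeting $T$ has at least $N$ edges in $T$.

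Suppose $|T|\le2N-1$. A good colouring of $S$ does not extend to $G$. So $|T|=2N-1$, and every $N$-subset $A$ of $T$ forms a copy with some edge $c_A\in S$. Thus $w(A)=N+1$ for these sets. By submodularity and induction, $w(A)=|A|+1$ whenever $|A|\ge N$.

In particular $w(T-e)<w(T)$, so each $e\in T$ has a vertex of degree one outside $V(S)$. Any $N$ edges of $T$ cover exactly one further vertex outside $V(S)$, which must lie in all of them. Their third vertices lie in $c_A$ and are distinct by linearity. So $N=3$, and the third vertices of the five edges of $T$ span all ten triples. This subgraph has $\rho<0$, a contradiction that proves the claim.

It follows that
$$\rho(S)\le3\quad\Longrightarrow\quad|S|\le2N.\tag{7}$$
For $\rho(G)=4$ this is immediate. For $\rho(G)=5$, the claim shows that sets with $\rho\le4$ have at most nine edges. By (M2) and (R), a maximal set with $\rho\le3$ extends to such a set by three edges, which gives (7).

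By (6) and (7), any two petals share at most one edge. So $|B|\ge3N-3\ge2N$.

Also $|R|\le2N$. This is clear if $\rho(G)=4$. If $\rho(G)=5$, no petal meets two others, since by (R) these three petals and $F_0$ would have $\rho\le4$ and at least ten edges. So in that case $|B|\ge10$ and $|R|\le5$.

Thus $|R\setminus F_0|\le N-1$. Each $R_g$ therefore either shares at least two edges with $F_0$, or contains $R\setminus F_0$, which then has $N-1\ge2$ edges. By (R) and (7):

- the union of $F_0$ and the copies of the first kind has at most $2N$ edges, of which at most $N-1$ are blue;
- the union of the copies of the second kind has at most $2N$ edges, of which at most $N$ are blue.

Hence $|B|\le2N-1$, a contradiction.

### 5.4 The case $1<\alpha<2$, $N=2$

Now $F$ is the loose triangle, and $2v(A)\ge3|A|$ for all $A\subseteq G$. Call an edge *outer* if it has a vertex of degree one in $G$, and *inner* otherwise. By (M1), the other two vertices of an outer edge have degree at least three. We regard outer edges as edges of a graph $\Gamma$ on these vertices. This graph is simple by minimality, since parallel edges could be coloured alike.

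No vertex $x$ of degree three has three outer edges $xy_1,xy_2,xy_3$. Otherwise, since a good colouring of $G-x$ does not extend, each pair $y_iy_j$ lies in both a red and a blue edge. This gives seven edges on at most ten vertices if $y_1y_2y_3\in G$, and nine edges on at most thirteen vertices if not. Both are impossible.

Give each vertex one unit of charge. A vertex of degree three sends $1/4$ to each of its outer edges and splits the rest equally among its inner edges. Every other vertex splits its unit equally among its edges. An outer edge receives at most $1+\frac14+\frac14$, and an inner edge at most $3\cdot\frac12$. Since $v(G)\ge3|G|/2$, equality holds everywhere. So each vertex of degree above one is of one of three types:

- *heavy*, with four outer edges;
- *light*, with two outer edges and one inner edge;
- of degree two, with two inner edges.

By (M1), each inner edge has a vertex of degree at least three, which must be light. So if there is no light vertex, all edges are outer and $\Gamma$ is 4-regular. Then $\Gamma$ is 5-colourable, and the decomposition of $K_5$ into two 5-cycles gives a good colouring.

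For a light vertex $x$, let $g_x$ be its inner edge. By (M1), any two of the three edges at $x$ lie in a common copy. In particular the $\Gamma$-neighbours of $x$ are not in $g_x$.

*Suppose a light vertex $x$ has a heavy $\Gamma$-neighbour $y$.* The copy through $xy$ and $g=g_x$ gives an edge $yw\in\Gamma$ with $w\in g-x$, and $w$ is light. Let $u$ and $u'$ be the other $\Gamma$-neighbours of $x$ and $w$. Then $yu,yu'\in\Gamma$ and $u,u'\notin g$.

If $u\ne u'$, delete $xu$, $wu'$ and the four edges at $y$. Take a good colouring of the rest with $g$ blue. Colour $yu,yw$ blue and the other four deleted edges red. No edge contains $\{x,u'\}$ or $\{w,u\}$, so no copy through $y$ is monochromatic. Any other copy through $xu$ or $wu'$ contains $g$. So the colouring is good.

If $u=u'$, then $u$ is heavy. The fourth edge $ya$ at $y$ lies in a copy avoiding $yu$, which forces $g=\{x,w,a\}$. By symmetry $ua\in\Gamma$. By (M2), $G$ consists of $g$, $uy$ and the six outer edges between $\{u,y\}$ and $g$. Colouring these six red and the other two blue is good.

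*Otherwise $\Gamma$ has a cycle $Z$ of light vertices.* We extend a good colouring of $G\setminus Z$. A copy meeting $Z$ is $Z$ itself, or consists of two consecutive edges of $Z$ and an inner edge, or has the form $\{xy,g_x,g_y\}$.

If $|Z|\ge4$, vertices at distance two on $Z$ have the same inner edge, and adjacent vertices do not. So $Z$ is even and meets exactly two inner edges. If these have the same colour, give $Z$ the other colour. If not, colour $Z$ alternately.

If $Z=xyu$, the copy through $xy$ and $g_x$ must be $\{xy,g_x,g_y\}$, and likewise for the other two edges. So $g_x,g_y,g_u$ meet pairwise in single vertices of degree two, and they form a copy. We may assume that $g_x,g_y$ are red and $g_u$ is blue. Colour $xy$ blue and $xu,yu$ red.

Both extensions are good. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

The idea of combining a star-like hypergraph with a sparser one comes from [8]. In this section
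$$\alpha=1+\frac{\gamma-1}{q},\qquad\phi(A)=v(A)-\alpha|A|,\qquad\sigma=k-\gamma.$$
Note that $1<\gamma<k/2$ and $k<2\sigma<k+1$.

The edges of $Q$ correspond to the vertices of $K_{k,k}$. For nonempty $A\subsetneq Q$, the set $V(A)\cap V(Q\setminus A)$ corresponds to an edge cut of $K_{k,k}$. It has size at least $k$, with equality only if $A$ or $Q\setminus A$ is a single edge. Hence $v(A)\ge k(|A|+1)/2$ for such $A$, and
$$\chi(A):=v(A)-\gamma|A|\ge\sigma\quad\text{for }\emptyset\ne A\subseteq Q,\quad\text{with equality iff }|A|=1\text{ or }A=Q.\tag{8}$$
So $Q$ is strictly $k$-balanced, with $m_k(Q)=1/\gamma$.

### 6.1 The 0-statement

Let $H=H^k(n,cn^{-\alpha})$. Call two edges adjacent if they share $k-1$ vertices, and call the resulting components *clusters*. Order a cluster $X$ so that each edge after the first is adjacent to an earlier one. Let $\delta(X)$ be the number of edges that bring no new vertex. Then
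$$\phi(X)=k-1-\delta(X)-(\alpha-1)|X|.$$
By a first moment bound, a.a.s. all clusters have bounded size and satisfy $\phi(X)\ge0$. Assume this and the conclusion of Lemma 4. Call $X$ *big* if $|X|\ge q$. In that case $\phi(X)\le\sigma-\delta(X)$.

**Lemma 9.** Let $X$ be a big cluster and let $Y\subseteq V(X)$ satisfy $|Y|\le2\phi(X)$. Suppose a grid $Q'$ has an edge in $X$, and its edges outside $X$ meet $V(X)$ only in $Y$. Then $Q'\cap X=\{Y\}$.

*Proof.* An edge that brings no new vertex creates shadow pairs at only one vertex. So deleting at most $\delta(X)$ vertices makes the shadow of $X$ $(k-1)$-degenerate, and the shadow itself is $(k-1+\delta(X))$-degenerate. The shadow of $Q$ is $(2k-2)$-regular and $\delta(X)\le\sigma<k-1$. Hence $Q'\not\subseteq X$.

As $|Y|\le k$, the cut property shows that $|Y|=k$ and that $Q'\cap X$ or $Q'\setminus X$ is a single edge. Also $\delta(X)\le\sigma-k/2<1$. The shadow of $Q$ minus a row has a subgraph of minimum degree $2k-3>k-1$, on the remaining rows. So $Q'\cap X$ is a single edge, and this edge is $Y$. ∎

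We claim that one can choose an edge from each big cluster so as to hit every grid in the union of the big clusters. This suffices. Colour each cluster that is not big with colours $1,\dots,r-1$, using each at most $t-1$ times. Give the chosen edges colour 1 and all remaining edges colour $r$. Then colour $r$ contains no grid, and no other colour contains $B_t$.

Suppose the claim fails, and let $\mathcal Q$ be a minimal family of such grids that cannot be hit. Call the edges of these grids, and the clusters containing them, *used*. Let $G$ be the union of the used clusters. Minimality has two consequences.

- Each used cluster has at least two used edges. Otherwise we could choose its only used edge and hit the remaining grids separately.
- Each nonempty proper union of used clusters is crossed by a member of $\mathcal Q$.

We build $G$ as a chain. Start with the clusters meeting one member of $\mathcal Q$. Given the current union $A$, take a crossing $Q'\in\mathcal Q$ and add the new clusters $X_1,\dots,X_m$ that it meets, obtaining $A'$. Put $Q_0=Q'\cap A$ and $Q_j=Q'\cap X_j$. Every new vertex lies in $V(Q')\setminus V(Q_0)$ or in some $V(X_j)\setminus V(Q_j)$. So by (8),
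$$\phi(A')-\phi(A)\le\chi(Q')-\chi(Q_0)+\sum_{j=1}^m\big(\phi(X_j)-\chi(Q_j)\big)\le0.$$

If equality holds, then each $Q_j$ is a single edge $e_j$, each $\phi(X_j)$ equals $\sigma$, and the count of new vertices is exact. Thus the new clusters meet $V(A)$ only in $e_0$, and $X_1$ meets the other clusters of $A'$ only in vertices of $e_1$. By Lemma 9, no grid inside $A'$ contains an edge of $X_1$ other than $e_1$. A second used edge of $X_1$ therefore lies in a member of $\mathcal Q$ crossing $A'$, and we take that grid next. This produces a chain, so $\phi(G)\ge0$.

For a used cluster $X$, let $Y_X$ be the set of its vertices that lie in another used cluster. A vertex in $j\ge2$ clusters is overcounted $j-1\ge j/2$ times in $\sum_Xv(X)$. Hence
$$0\le\phi(G)\le\sum_X\big(\phi(X)-|Y_X|/2\big).$$
So some $X$ has $|Y_X|\le2\phi(X)$. By Lemma 9 it has only one used edge, a contradiction.

### 6.2 The 1-statement

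The grid is $k$-partite, so it has Turán density zero by Erdős [5]. The sparse Turán theorem of Conlon and Gowers [4] and Schacht [15] therefore gives:

**(T)** For every $\varepsilon>0$ there is $C'$ such that, for $\pi\ge C'n^{-\gamma}$, a.a.s. every grid-free subgraph of $H^k(n,\pi)$ has at most $\varepsilon\pi n^k$ edges.

Let $p=Cn^{-\alpha}$, and suppose $H=H^k(n,p)$ is $r$-coloured with no monochromatic $F_{k,t}$. For each vertex $x$, let $J(x)$ be the set of colours in which there is a $B_t$ with $x$ in the role of the identified vertex. Fix one such book for each colour in $J(x)$, and join $x$ to all their other vertices.

The resulting graph is $2r(k+t)$-degenerate. So it has an independent set $U$ on which $J(x)$ takes a constant value $J$, with $|U|\ge\eta n$ for some $\eta=\eta(k,t,r)>0$. Then $H[U]$ has no $B_t$ in a colour outside $J$. It also has no grid in a colour in $J$, since attaching the fixed book at any vertex of such a grid would give a monochromatic $F_{k,t}$.

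The *spine* of a $k$-set is the set of its $k-1$ smallest vertices. Put $q'=r(t-1)+1<2q$. For $j\in\{q,q'\}$, let $Z_j(U)$ count the sets that are the spine of exactly $j$ edges of $H$, all inside $U$. This is a sum of independent indicators.

Since $np\to0$, taking spines in the lower half of $U$ gives
$$\mathbb E Z_j(U)\ge c_1n^{k-1}(np)^j,$$
where $c_1>0$ is independent of $C$. This is $\omega(n)$, because $j(\alpha-1)<2(\gamma-1)<k-2$. By Chernoff's inequality and a union bound, a.a.s. $Z_j(U)\ge\frac12c_1n^{k-1}(np)^j$ for all $U$ of size at least $\eta n$.

In particular $H[U]$ contains $B_{q'}$, and hence a monochromatic $B_t$. So $J\ne\emptyset$. Each book counted by $Z_q(U)$ has at most $(r-1)(t-1)<q$ edges with colours outside $J$, so it has an edge with colour in $J$.

For each spine with exactly $q$ edges, order these edges uniformly at random. Let $H_j$ be the set of $j$-th edges, and put
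$$\pi=2n^{q-1}p^q=2C^qn^{-\gamma}.$$
Each $H_j$ can be coupled as a subgraph of $H^k(n,\pi)$. Indeed, different spines are independent. If a spine has $h\le n$ possible edges, then $H_j$ contains at most one of them, chosen uniformly, and does so with probability at most
$$(hp)^q\le h\pi/2\le1-(1-\pi)^h.$$

By the pigeonhole principle, some $H_j[U]$ has at least $c_1\pi n^k/(4qr)$ edges of one colour in $J$. These edges are grid-free, which contradicts (T) for large $C$. ∎
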